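\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\def\CO{\mathcal O}\def\CA{\mathcal A}\def\CN{\mathcal N}\def\CM{\mathcal M}
\def\CU{\mathcal U}\def\CG{\mathcal G}\def\CT{\mathcal T}\def\CI{\mathcal I}
\def\mF{\mathbb F}\def\mZ{\mathbb Z}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{comp}[theor]{Complement}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\title{The Selmer group of purely inseparable isogenies:\\ the optimal bound for arbitrary reduction}
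\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the function field of a smooth variety of dimension $n$ over a perfect field of characteristic $p$. We bound the poles of the differential forms attached to the Selmer group of any purely inseparable isogeny of abelian varieties over $K$. Along a divisor where the largest ramification slope is $s$, a class split by $K^{1/p^r}$ has logarithmic pole order at most $\lceil(1+n/p^r)s\rceil$. This is best possible for all $p$, $n$, $r$ and $s$. For height one and semiabelian reduction we recover a theorem of R\"ossler, without its level structure.
\end{abstract}

\section{Introduction}

Let $k_0$ be a perfect field of characteristic $p>0$, and let $K$ be the function field of a smooth integral $k_0$-variety $V$ of dimension $n\geq1$. We fix an isogeny $\iota:A\to B$ of abelian varieties over $K$ whose kernel $\Gamma$ is infinitesimal. Its height $h$ is the least integer such that the $h$-fold relative Frobenius kills $\Gamma$. Nothing is assumed about the reduction of $A$.

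Throughout, $r\geq1$ is an integer and $Q=p^r$. We write $F$ for the absolute Frobenius, $X^{(Q)}$ for the base change of $X$ by $F^r$, and $\omega_\CG$ for the cotangent module of a group scheme $\CG$ along its zero section. For an $\mF_p$-algebra $R$, we write $\Omega_R$ for the module of absolute differentials. It is also the module of relative differentials of $F^r:R\to R$.

We first describe the descent maps. Let $P$ be a torsor under a commutative $R$-group scheme $\CG$, so that $\Omega_{P/R}$ is the pull-back of $\omega_\CG$. A point $x\in P^{(Q)}(R)$ is a morphism $\Spec R\to P$ lying over $F^r$. Pulling back differentials along it gives a linear map
$$\psi(x):F^{r*}\omega_\CG\to\Omega_R.$$
This construction commutes with change of the ring $R$ and with equivariant maps of torsors, and it is additive on $\CG^{(Q)}(R)$. It is $dx$ for $\mathbb G_a$ and $\dlog x$ for $\mathbb G_m$.

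For $j\geq0$, let $H^1_j\subseteq H^1(K,\Gamma)$ be the subgroup of flat cohomology classes split by $K^{1/p^j}$. Then $H^1_0=0$. Also $H^1_h=H^1(K,\Gamma)$, because the relative Frobenius $P\to P^{(p^h)}$ of a torsor factors through $P/\Gamma=\Spec K$. If $P\in H^1_r$, then $P^{(Q)}$ has exactly one rational point $x$, and we put $\Phi_r(P)=\psi(x)$.

\begin{prop}\label{AM}
The map $\Phi_r:H^1_r\to\Hom_K(F^{r*}\omega_\Gamma,\Omega_K)$ is a homomorphism with kernel $H^1_{r-1}$.
\end{prop}

For $h=1$ this is the embedding of Artin and Milne \cite[\S2]{AM}, in the form given to it by R\"ossler \cite[Prop.~1.1]{R3}. The short proof is in Subsection \ref{ssAM}.

\begin{defin}
The Selmer group $\Sel_V(K,\iota)$ consists of the classes in $H^1(K,\Gamma)$ which die in $H^1(K_v,A)$ for every point $v\in V$ of codimension one. Here $K_v$ is the completion of $K$ at $v$. We put $\Sel_j=\Sel_V(K,\iota)\cap H^1_j$.
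\end{defin}

We need two sheaves and a divisor. In what follows $v$ runs over the points of codimension one of $V$.

Let $\CN_{r,v}$ be the N\'eron model of $A^{(Q)}$ over $\CO_{V,v}$. We denote by $\omega_r$ the reflexive coherent sheaf on $V$ whose stalk at each $v$ is the image of $\omega_{\CN_{r,v}}$ in $F^{r*}\omega_\Gamma$.

Let $E$ be the reduced divisor whose generic points are the $v$ where $A$ has bad reduction. We denote by $\Omega_V(\log E)$ the reflexive sheaf of $1$-forms with logarithmic poles along $E$. It is the usual vector bundle if $E$ has normal crossings, but we do not require this.

Let $\breve K_v$ be the fraction field of the completed strict henselisation of $\CO_{V,v}$. Let $L_v$ be the smallest separable extension of $\breve K_v$ over which $A$ has semiabelian reduction; it is finite and Galois \cite[IX, \S\S3--4]{SGA7}. The \emph{slope} $s_v\geq0$ is the last break of the logarithmic ramification filtration of Abbes and Saito \cite{AS} for $L_v/\breve K_v$. For $n=1$ it is the last break in the classical upper numbering. It vanishes exactly when $L_v/\breve K_v$ is tame. We put
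$$D_r=\sum_v\Big\lceil\Big(1+\frac n{p^r}\Big)s_v\Big\rceil\,\overline{\{v\}}.$$
This divisor is supported on $E$. By restriction to the generic point, we regard $\Hom_V(\omega_r,\Omega_V(\log E)(D_r))$ as a subgroup of $\Hom_K(F^{r*}\omega_\Gamma,\Omega_K)$.

Our main results are the following two theorems.

\begin{theor}\label{main}
For every $r\geq1$, the map $\Phi_r$ induces an injection
$$\Sel_r/\Sel_{r-1}\hookrightarrow\Hom_V\big(\omega_r,\Omega_V(\log E)(D_r)\big).$$
\end{theor}

Since $\Sel_0=0$ and $\Sel_h=\Sel_V(K,\iota)$, this accounts for the whole Selmer group. The divisor $D_r$ cannot be decreased:

\begin{theor}\label{sharp}
Let $k_0$, $n\geq1$, $r\geq1$ and a real number $s>0$ be given. There exist a smooth affine integral $k_0$-variety $V$ of dimension $n$, a point $v\in V$ of codimension one, an abelian variety $A$ over the function field $K$ of $V$, and a point $x\in A^{(Q)}(K)$, with the following properties. Take for $\iota$ the relative Frobenius $A\to A^{(Q)}$ and put $P=\iota^{-1}(x)\in\Sel_r$. Then:
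\begin{itemize}
\item[(a)] $A$ has potentially good reduction at $v$, and $s_v\leq s$;
\item[(b)] as a rational section of $\omega_r^\vee\otimes\Omega_V(\log E)$, the element $\Phi_r(P)$ has a pole of order exactly $\lceil(1+n/p^r)s\rceil$ at $v$.
\end{itemize}
\end{theor}

The extensions $L_v/\breve K_v$ are all tame when $p>2\dim A+1$. In height one, Theorem \ref{main} therefore gives:

\begin{cor}\label{cor1}
If $\iota$ has height one, then $\Sel_V(K,\iota)$ embeds canonically in $\Hom_V(\omega_1,\Omega_V(\log E)(D_1))$. If moreover $p>2\dim A+1$, it embeds in $\Hom_V(\omega_1,\Omega_V(\log E))$.
\end{cor}

\begin{cor}\label{cor2}
Suppose that $A$ extends to a semiabelian scheme $\CA$ over $V$, and that $\Gamma$ extends to a finite flat subgroup $\CG\subseteq\CA$ of height one. Then $\Sel_V(K,\iota)$ embeds canonically in $\Hom_V(F^*\omega_\CG,\Omega_V(\log E))$.
\end{cor}

Indeed, here $D_1=0$. Near $v$, the scheme $\CA^{(p)}$ is the identity component of $\CN_{1,v}$ \cite[7.4/3]{BLR}, and $\omega_\CG$ is a locally free quotient of $\omega_\CA$. So $\omega_1=F^*\omega_\CG$.

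Corollary \ref{cor2} is the main theorem of \cite{R3} when $V$ is quasi-projective, $E$ has normal crossings, and $A[m]$ is rational for some $m\geq3$ prime to $p$. That paper dispenses with the level structure for $n=1$, and suggests that it is superfluous in general. For curves and semiabelian reduction, logarithmic bounds of this kind also appear in \cite{R1,R2}.

In the tame case there is a converse. For $\phi\in\Hom_V(\omega_1,\Omega_V(\log E))$ and $v\in E$, the residue of $\phi$ at $v$ is a vector in $\Lie(\CN_{1,v})\otimes\kappa(v)$. We call it \emph{toric} if its image in the special fibre of the N\'eron model of $A^{(p)}$ over $L_v$ is tangent to the maximal torus.

\begin{comp}\label{conv}
Suppose that $\iota$ has height one and that all the $s_v$ vanish. A class $P\in H^1(K,\Gamma)$ dies in $H^1(\breve K_v,A)$ for all $v$ if and only if $\Phi_1(P)$ lies in $\Hom_V(\omega_1,\Omega_V(\log E))$ and has toric residues.
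\end{comp}

If $V$ is a curve and $k_0$ is algebraically closed, then $\breve K_v=K_v$, so this describes the Selmer group exactly. Descriptions in this spirit are due to Ulmer \cite{Ul} for elliptic curves and, in syntomic terms, to Kato and Trihan \cite{KT} over global fields.

\begin{rem}
The logarithmic bound already fails for elliptic curves with wild reduction. Let $p=2$, let $m>0$ be odd, and let $A$ be the curve $Y^2+Y=X^3+t^{-3m}$ over $k_0(t)$. The point $x=(t^{-m},t^{-3m})$ of $A^{(2)}$ satisfies $\psi(x)(dX)=t^{-m}\dlog t$. At $t=0$ the curve $A^{(2)}\simeq A$ has type $\mathrm I_0^*$, with N\'eron differential $t^{-(m+1)/2}dX$. So the logarithmic pole order is $(3m+1)/2$.
\end{rem}

\begin{rem}
The abelian varieties of Theorem \ref{sharp} have large dimension, and we make no claim of optimality for a fixed value of $\dim A$. Nor do we determine the exact image of the Selmer group when the reduction is wild.
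\end{rem}

The proof of Theorem \ref{main} is local at $v$. It does not use the compactified moduli spaces on which \cite{R3} relies. It has two steps, which account for the two terms of $s_v+ns_v/p^r$.

In one step (Lemmas \ref{taylor} and \ref{jet}) we work over $L_v$. We prolong $\psi(x)$ to a jet modulo $T^{p^r}$ and bound this jet by means of Raynaud's uniformisation. This costs $s_v$.

In the other step (Subsection \ref{ssNer}) we descend to the N\'eron model over $\breve K_v$. In the tame case this model is the Galois-fixed part of a Weil restriction \cite{Ed}, but in the wild case it need not be. We use Cartier theory to extend the jet to a Galois-invariant formal curve. This costs $ns_v/p^r$. It rests on the existence of a Witt vector of trace one with controlled poles (Proposition \ref{witt}), which we extract from Milnor $K$-theory. For separable residue extensions, traces of Witt vectors have been studied in connection with a conjecture of Hesselholt; see \cite{HP}.

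For Theorem \ref{sharp} we write down a unipotent group in which both losses occur at once, and then transfer the example to an abelian scheme.

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Proposition \ref{AM}}\label{ssAM}

Let $P''$ be the sum of $P,P'\in H^1_r$. There is a map $P\times P'\to P''$ which is equivariant for the addition $\Gamma\times\Gamma\to\Gamma$, and the cotangent map of addition is the diagonal. After base change by $F^r$, this map sends the unique rational point to the unique rational point. Hence $\Phi_r$ is additive.

The rational point $x$ of $P^{(Q)}$ is a ring homomorphism $x^*:\CO(P)\to K$ extending $F^r$. We have $\psi(x)=0$ if and only if $d$ kills the image of $x^*$, that is, if and only if this image lies in $K^p$. This means that $x^*$ is the $p$-th power of a homomorphism extending $F^{r-1}$, or equivalently that $P\in H^1_{r-1}$.\qed

\subsection{Two estimates for a Galois extension}\label{ssGal}

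For a finite Galois extension $L/K$ of complete discretely valued fields, let $s(L/K)$ be the least $s\geq0$ such that the logarithmic ramification groups of index $>s$ act trivially on $L$. This number is rational, it vanishes exactly for tame extensions, and it is the classical last upper break when the residue field is perfect \cite[3.15, 3.16]{AS}. If $K'/K$ is any extension of complete discretely valued fields, of ramification index $e$, then
\begin{equation}\label{func}
s(LK'/K')\leq e\,s(L/K)
\end{equation}
by \cite[4.3]{KS}. Equality holds if $K'/K$ is finite and tame \cite[3.15]{AS}.

\emph{Until the end of Subsection \ref{ssFro}, we write $K$ for the field $\breve K_v$.}

Its residue field $\kappa$ is separably closed, and $[\kappa:\kappa^p]=p^{n-1}$. Let $\ord$ be the valuation of an algebraic closure $\bar K$, normalised by $\ord K^\times=\mZ$, and let $\bar\CO$ be its valuation ring. Choose in $\CO_{V,v}$ a uniformiser $t=t_1$ and units $t_2,\dots,t_n$ lifting a $p$-basis of $\kappa(v)$. Let $L/K$ be a finite Galois extension with group $G$, and put $s=s(L/K)$.

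The $t_i$ form a $p$-basis of $K$ and of $L$. Thus the forms $\dlog t_i$ are a basis of $\Omega_L$. We denote the dual basis of derivations by $\theta_i=t_i\,\partial/\partial t_i$. Moreover $L$ is formally \'etale over $\mF_p[t_1,\dots,t_n]$ \cite[Th.~26.8]{Ma}. So there is a unique ring homomorphism
$$\sigma:L\to L[[w_1,\dots,w_n]]\quad\text{with}\quad\sigma\equiv\mathrm{id}\bmod(w),\qquad\sigma(t_i)=t_i(1-w_i).$$
By uniqueness, it commutes with $G$.

For $b\in\mathbb Q$, we say that a series $f=\sum c_\alpha w^\alpha$ over $\bar K$ has \emph{weight $\geq b$} if $\ord c_\alpha\geq b|\alpha|$ for all $\alpha$. Equivalently, $f(w/c)$ has coefficients in $\bar\CO$ when $\ord c=b$.

The next lemma is a form of the usual geometric meaning of the slope. We prove it by restricting to curves after a large tame cover, a device also used in \cite{Hu}.

\begin{lemma}\label{taylor}
For every $y\in L^\times$, the series $\sigma(y)/y$ has weight $\geq-s$. In particular $\ord\theta_i(y)\geq\ord y-s$.
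\end{lemma}

\begin{proof}
Suppose first that $n=1$. We use only that $K=\kappa((t))$ with $\kappa$ algebraically closed. Write $L=\kappa((u))$ and $t=f(u)$, where $f$ is a power series over $\kappa$ of order $|G|$. The series $\phi(z)=1-f(u(1+z))/t$ lies in $\CO_L\langle z\rangle$ and reduces to $1-(1+z)^{|G|}$. It vanishes at the $|G|$ distinct points $z_g=g(u)/u-1$. By Weierstrass preparation, it is the product of $\prod_g(z-z_g)$ and a unit.

Let $\gamma$ be an element of largest valuation among the $z_g$ with $g\neq1$ (take $\gamma=1$ if $G$ is trivial). Put $c=\gamma\prod_{g\neq1}z_g$. The formula for the Herbrand function \cite[IV, \S3, Lemme 3]{Se} gives $\ord c=s$. Also $\phi(\gamma Z)$ is $cZ$ times a unit of $\CO_L[[Z]]$.

Modulo $w^{p^j}$, the map $\sigma$ is linear over $L^{p^j}$. So it is $\kappa$-linear, and its coefficients are continuous. Writing $\sigma(u)=u(1+z)$, we get $\phi(z)=w$, whence $z\in(w/c)\,\CO_L[[w/c]]$. Expanding $y$ in powers of $u$ shows that $\sigma(y)/y\in\CO_L[[z]]\subseteq\CO_L[[w/c]]$, as required.

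Now let $n$ be arbitrary, and write $\sigma(y)/y=\sum c_\alpha w^\alpha$. We prove that $\ord c_\alpha\geq-sm$ by induction on $m=|\alpha|$. Let $\kappa'$ be an algebraic closure of the rational function field $\kappa(z_2,\dots,z_n)$, and let $e$ be prime to $p$. Write $K=\kappa((t))$, with a coefficient field containing $t_2,\dots,t_n$. By formal \'etaleness there is an embedding $K\to K'=\kappa'((\tau))$ of ramification index $e$, inducing the inclusion of residue fields, such that
$$t_1\mapsto\tau^e,\qquad t_i\mapsto\bar t_i(1+z_i\tau)\quad(i\geq2).$$
Here $\bar t_i\in\kappa'$ is the residue of $t_i$. Put $L'=LK'$ and extend $\ord$ to $L'$, so that $\ord\tau=1/e$.

Let $\sigma':L'\to L'[[T]]$ be the analogue of $\sigma$, with $\sigma'(\tau)=\tau(1-T)$. By the first case and \eqref{func}, the coefficient of $T^m$ in $\sigma'(y)/y$ has valuation $\geq-sm$. By formal \'etaleness again, $\sigma'(y)$ is obtained from $\sigma(y)$ by the substitution
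$$w_1=1-(1-T)^e,\qquad w_i=\mu_iT,\quad\text{where }\mu_i=\frac{z_i\tau}{1+z_i\tau}\quad(i\geq2).$$
Put $\mu_1=e$. By induction, the terms with $|\alpha|<m$ contribute elements of valuation $\geq-sm$ to the coefficient of $T^m$. Therefore
$$\ord\sum_{|\alpha|=m}c_\alpha\mu^\alpha\geq-sm.$$
The terms of least valuation in this sum cannot cancel. Indeed, they involve distinct monomials in $z_2,\dots,z_n$, and these variables are algebraically independent over the residue field of the finite extension $L(\tau)$ of $K$. Hence $\ord c_\alpha\geq-sm-m/e$ for $|\alpha|=m$. Now let $e$ tend to infinity.
\end{proof}

Let $W$ denote the ring of $p$-typical Witt vectors, and $[\,\cdot\,]$ the Teichm\"uller map. The following symbol is a variant of the higher Contou-Carr\`ere symbol \cite{GO}. The congruences behind it are of the kind studied in \cite{BHS}.

\begin{lemma}\label{symbol}
To a ring $R$ and units $f_1,\dots,f_n$ of $R[[w_1,\dots,w_n]]$ one can attach an element $\rho(f_1,\dots,f_n)\in W(R)$, functorially in $R$, in such a way that:
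\begin{itemize}
\item[(i)] $\rho$ is a homomorphism in each argument, and it vanishes if some $f_i$ is constant or if $f_i+f_j=1$ for some $i\neq j$;
\item[(ii)] for $c\in R$, the substitution $w\mapsto cw$ multiplies $\rho$ by $[c^n]$;
\item[(iii)] $\rho(1-w_1,\dots,1-w_n)=(-1)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking differentials relative to $R$, write
$$\dlog f_1\wedge\dots\wedge\dlog f_n=\sum_\alpha b(\alpha)\,w^\alpha\,\dlog w_1\wedge\dots\wedge\dlog w_n,$$
and put $b_j=b(p^j,\dots,p^j)$. We want $\rho$ to have ghost components $(b_j)_{j\geq0}$.

It suffices to construct $\rho$ in the universal case. There $R$ is the polynomial ring over $\mZ$ in the coefficients of the $f_i$, with the constant terms inverted. Let $\varphi$ be the lift of Frobenius which raises these variables, and the $w_i$, to the $p$-th power. By Dwork's lemma, we must check that $b_j\equiv\varphi(b_{j-1})\bmod p^j$ for $j\geq1$.

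This can be done over the $p$-adic completion of $R$. There the series $\ell_i=p^{-1}\log(f_i^p/\varphi(f_i))$ is integral, and
$$\dlog f_i=p^{-1}\dlog\varphi(f_i)+d\ell_i,$$
where the first term on the right is a closed integral form. Consequently
$$\Big(\sum_\alpha b(\alpha)w^\alpha-\sum_\alpha\varphi(b(\alpha))w^{p\alpha}\Big)\dlog w_1\wedge\dots\wedge\dlog w_n$$
is the differential of an integral form. In any such differential, the coefficient of $(w_1\cdots w_n)^{p^j}$ is divisible by $p^j$. This proves the congruence.

Properties (i)--(iii) are clear on ghost components. They follow in general, because each instance of them lifts to a torsion-free ring.
\end{proof}

\begin{prop}\label{witt}
There is $\beta=(\beta_0,\beta_1,\dots)\in W(L)$ such that $\sum_{g\in G}g(\beta)=1$ and $\ord\beta_j\geq-nsp^j$ for all $j$.
\end{prop}

\begin{proof}
Choose $c\in\bar K$ with $\ord c=s$. The inequalities say that $[c^n]\beta\in W(\bar\CO)$. They define a subgroup $M$ of $W(L)$, which is closed for the topology given by the truncations.

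By Lemma \ref{symbol}(i), the rule $\{y_1,\dots,y_n\}\mapsto(-1)^n\rho(\sigma y_1,\dots,\sigma y_n)$ defines a $G$-equivariant homomorphism
$$\rho_L:K_n^M(L)\to W(L)$$
on the Milnor $K$-group. Its value is unchanged if each $\sigma y_i$ is replaced by $\sigma(y_i)/y_i$. By Lemma \ref{taylor} and (ii), it takes values in $M$. By (iii), $\rho_L\{t_1,\dots,t_n\}=1$.

We claim that the norm $N:K^M_n(L)\to K^M_n(K)$ is surjective modulo $p$. As $[L:L^p]=p^n$, the Cartier operator $C$ is defined on the whole of $\Omega^n_L$. The theorem of Bloch, Gabber and Kato \cite[Th.~2.1]{BK} says that $\dlog$ identifies $K_n^M(L)/p$ with the kernel $\nu_L$ of $1-C$ on $\Omega^n_L$. The same holds for $K$, and $\nu_K=\nu_L^G$.

The map $1-C$ is surjective on $\Omega^n_L$. To see this, let $u_1$ be a uniformiser of $L$, let $u_2,\dots,u_n$ lift a $p$-basis of its residue field, and put $\eta=\dlog u_1\wedge\dots\wedge\dlog u_n$. For $f=\sum_{0\leq\alpha_i<p}f_\alpha^pu^\alpha$ we have $C(f\eta)=f_0\eta$ and $\ord f_0\geq(\ord f)/p$. So a high power of $C$ sends any given form into $\CO_L\eta$, without changing its class modulo the image of $1-C$. Moreover $(1-C)(f^p\eta)=(f^p-f)\eta$, and $f\mapsto f^p-f$ is surjective on the strictly henselian ring $\CO_L$.

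We thus have an exact sequence $0\to\nu_L\to\Omega^n_L\to\Omega^n_L\to0$. The $G$-module $\Omega_L^n=L\otimes_K\Omega_K^n$ is cohomologically trivial, hence so is $\nu_L$. In particular $\sum_gg:\nu_L\to\nu_K$ is onto. Since $N$ followed by restriction to $L$ is $\sum_gg$, the claim follows.

Applying the claim repeatedly, we find $\xi_0,\xi_1,\ldots\in K_n^M(L)$ such that, for every $k$,
$$\{t_1,\dots,t_n\}\equiv\sum_{j<k}p^jN\xi_j\pmod{p^kK_n^M(K)}.$$
The series $\beta=\sum_jp^j\rho_L(\xi_j)$ converges in $M$, and $\sum_gg(\beta)=1$.
\end{proof}

\subsection{The Lie algebra of a N\'eron model}\label{ssNer}

Let $A'$ be an abelian variety over $K$. Let $\CN$ and $\CM$ be the N\'eron models of $A'$ and $A'_L$. The group $G$ acts semilinearly on $\CM$.

By a \emph{curve} (resp.\ a \emph{jet}) we mean a point of $A'$ with values in $L[[T]]$ (resp.\ $L[T]/(T^Q)$) which vanishes at $T=0$. In formal coordinates along the zero section of $\CM$, it is a tuple of series (resp.\ truncated series) in $T$. We say that it has weight $\geq b$ if these series do. The group law and the action of $G$ are given by power series over $\CO_L$ without constant term. So the curves of weight $\geq b$ form a $G$-stable subgroup, and likewise for jets. The curves of weight $\geq0$ are those which come from $\CM(\CO_L[[T]])$.

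\begin{lemma}\label{curves}
A vector $\xi\in\Lie A'$ lies in $\Lie\CN$ if and only if it is the tangent vector of a $G$-invariant curve of weight $\geq0$.
\end{lemma}

\begin{proof}
Since $\CN$ is smooth, every $\xi\in\Lie\CN$ is tangent to a point of $\CN(\CO_K[[T]])$. The image of this point under $\CN_{\CO_L}\to\CM$ is a curve of the required kind.

Conversely, by Galois descent, such a curve defines a point of $A'(\CO_K[[T]][1/t])$. The ring $\CO_K$ is excellent, so $\CO_K\to\CO_K[[T]]$ is a regular homomorphism. By Popescu's theorem \cite[Tag 07GC]{St}, $\CO_K[[T]]$ is then a filtered colimit of smooth $\CO_K$-algebras. The N\'eron property shows that our point extends to a point of $\CN(\CO_K[[T]])$. Reducing modulo $T^2$ gives $\xi\in\Lie\CN$.
\end{proof}

\begin{prop}\label{lift}
The tangent vector of a $G$-invariant jet of weight $\geq ns/Q$ lies in $\Lie\CN$.
\end{prop}

\begin{proof}
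We use the following facts of Cartier theory \cite{Zi}, for a commutative formal Lie group over an $\mF_p$-algebra $R$. The $p$-typical curves form a $W(R)$-module, functorially in $R$, in which $([c]\gamma)(T)=\gamma(cT)$. A $p$-typical curve with zero tangent vector is of the form $\delta(T^p)$, for a unique $p$-typical curve $\delta$. Finally, there is a projector
$$\epsilon=\prod_{\ell\neq p}\big(1-\ell^{-1}\mathsf V_\ell\mathsf F_\ell\big),\qquad(\mathsf V_\ell\mathsf F_\ell\gamma)(T)=\sum_{\zeta^\ell=1}\gamma(\zeta T),$$
onto the $p$-typical curves, where $\ell$ runs over primes. In our situation the formula shows that $\epsilon$ commutes with $G$. It also preserves tangent vectors, lower bounds on the weight, and congruences modulo $T^Q$.

Lift the jet to a curve of weight $\geq ns/Q$ by taking polynomial coordinates of degree $<Q$, and apply $\epsilon$. We obtain a $p$-typical curve $\gamma$ of weight $\geq ns/Q$, which has the given tangent vector and is invariant modulo $T^Q$. Therefore
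$$(g\gamma-\gamma)(T)=\delta_g(T^Q)\qquad(g\in G)$$
for unique $p$-typical curves $\delta_g$. These have weight $\geq ns$, and they satisfy $\delta_{gg'}=g\delta_{g'}+\delta_g$.

Take $\beta$ as in Proposition \ref{witt} and put $\mu=\sum_gg(\beta)\,\delta_g$. The cocycle relation gives $g\mu=\mu-\delta_g$. Choose $c\in\bar K$ with $\ord c=ns$. Then
$$g(\beta)\,\delta_g=\big([c]\,g(\beta)\big)\big([c^{-1}]\delta_g\big),$$
and both factors are defined over $\bar\CO$. So $\mu$ has weight $\geq0$.

The curve $\gamma(T)+\mu(T^Q)$ is thus invariant and of weight $\geq0$. It has the same tangent vector as $\gamma$, and Lemma \ref{curves} applies.
\end{proof}

\subsection{The case of an iterated Frobenius}\label{ssFro}

We now take $L=L_v$, so that $s=s_v$, and $A'=A^{(Q)}$. Let $\CA$ be the identity component of the N\'eron model of $A_L$. It is semiabelian, so $\CA^{(Q)}$ is the identity component of $\CM$ \cite[7.4/3]{BLR}.

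We recall Raynaud's uniformisation \cite[\S1]{BL}. Over $\CO_L$ there is an extension $\mathcal R$ of an abelian scheme by a torus $\CT$, which has the same formal completion as $\CA$ along the special fibre. This identification extends to a homomorphism of rigid analytic groups $\pi:\mathcal R_L^{\rm an}\to A_L^{\rm an}$, which is the quotient by a lattice.

Both the torus and the lattice are split, because the residue field is separably closed. Hence $\pi$ is surjective on points with values in the finite extension $L^{1/Q}$ of $L$. As $\mathcal R/\CT$ is proper, any such point of $\mathcal R$ is the sum of an integral point and a point of $\CT$. So
\begin{equation}\label{unif}
A^{(Q)}(L)=\CA^{(Q)}(\CO_L)+\pi\big(\CT^{(Q)}(L)\big).
\end{equation}

Let $\sigma_i:L\to L[T]/(T^Q)$ be obtained from $\sigma$ by setting $w_i=T$ and $w_j=0$ for $j\neq i$. It agrees with the inclusion on $Q$-th powers. So it can be applied to a point $x\in A^{(Q)}(L)$, and it yields a point of $A^{(Q)}(L[T]/(T^Q))$. We define the jet
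$$J_i(x)=\sigma_i(x)-x.$$
Since $\sigma_i\equiv\mathrm{id}-T\theta_i\bmod T^2$, the tangent vector of $J_i(x)$ is $-\psi_i(x)$, where
$$\psi(x)=\sum_i\psi_i(x)\otimes\dlog t_i,\qquad\psi_i(x)\in\Lie A_L^{(Q)}.$$
The definition of $J_i$ involves only points with values in finite $L$-algebras. It therefore makes sense for commutative rigid analytic groups. It is additive and commutes with homomorphisms.

\begin{lemma}\label{jet}
For every $x\in A^{(Q)}(L)$, the jet $J_i(x)$ has weight $\geq-s$.
\end{lemma}

\begin{proof}
It suffices to treat the two summands of \eqref{unif}. Let $\ord c=s$. By Lemma \ref{taylor}, $\sigma_i$ followed by $T\mapsto cT$ maps $\CO_L$ into $\bar\CO[T]/(T^Q)$. So if $x\in\CA^{(Q)}(\CO_L)$, then $J_i(x)(cT)$ is an integral point, as required.

For a point $(y_k)$ of the split torus, the jet is $(\sigma_i(y_k)/y_k)$. It has weight $\geq-s$ by Lemma \ref{taylor}. So does its image under $\pi$, because $\pi$ induces a homomorphism of formal groups over $\CO_L$.
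\end{proof}

\begin{theor}\label{local}
Let $a=\lceil(1+n/Q)s\rceil$. Then $t^a\psi_i(x)\in\Lie\CN$ for all $x\in A^{(Q)}(K)$ and all $i$.
\end{theor}

\begin{proof}
The jet $J_i(x)(t^aT)$ is defined over $K$, so it is $G$-invariant. By Lemma \ref{jet} it has weight $\geq a-s\geq ns/Q$. Its tangent vector is $-t^a\psi_i(x)$. Apply Proposition \ref{lift}.
\end{proof}

\subsection{End of the proof}\label{ssEnd}

\emph{The letter $K$ denotes again the function field of $V$.}

Let $P\in\Sel_r$. By Proposition \ref{AM} and reflexivity, it suffices to show that $\Phi_r(P)$ maps $(\omega_r)_v$ into $\Omega_V(\log E)(D_r)_v$ for each $v$ of codimension one. This may be checked after the faithfully flat extension from $\CO_{V,v}$ to the valuation ring $\breve\CO_v$ of $\breve K_v$. That extension commutes with the formation of N\'eron models \cite[7.2/2]{BLR}. It also commutes with the formation of differentials, since the $t_i$ are a $p$-basis of both rings.

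Over $\breve K_v$, the torsor $P$ is a fibre of $\iota$. So it embeds equivariantly in $A$, and the rational point of $P^{(Q)}$ becomes a point $x\in A^{(Q)}(\breve K_v)$. By functoriality, $\psi(x)$ is the composite of $F^{r*}\omega_A\to F^{r*}\omega_\Gamma$ and $\Phi_r(P)$. We must therefore bound the image of $\omega_{\CN_{r,v}}$ under $\psi(x)$.

If $v\in E$, the forms $\dlog t_i$ are a basis of $\Omega_V(\log E)_v$, and the required bound is Theorem \ref{local}. If $v\notin E$, then $A$ extends to an abelian scheme $\CA$ over $\breve\CO_v$, and $x\in\CA^{(Q)}(\breve\CO_v)$. In that case $\psi(x)$ is defined over $\breve\CO_v$ and has no pole.\qed

\section{Proof of Theorem \ref{sharp}}

Decreasing $s$ slightly does not change $\lceil(1+n/Q)s\rceil$. So we may assume that $s=m/e$, where $m$ and $e$ are positive integers prime to $p$.

\emph{In this section $K$ is the fraction field of a strict henselisation of $k_0[t_1,\dots,t_n]_{(t_1)}$, and $t=t_1$.}

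This field is a filtered union of function fields of affine \'etale neighbourhoods $(V,v)$ of the generic point of the hyperplane $t=0$. For each of them, $\breve K_v$ is the completion $\hat K$. It is therefore enough to construct $A$ and $x$ over $K$.

\subsection{An extension with small trace}

Let $q$ be a large power of $p$ with $q\equiv1\bmod e$. Put $L=K(\tau,y_1,\dots,y_n)$, where
$$\tau^e=t,\qquad y_1^q-y_1=\tau^{-m},\qquad y_i^q-y_i=t_i\tau^{-m}\quad(i\geq2).$$
The field $\mF_q\subset K$ contains the $e$-th roots of unity, so $L/K$ is Galois. Let $G$ be its group, and let $S$ be the valuation ring of $L$. Write $y=y_1$. For $g\in G$ we have
$$g(\tau^{-m})=a_g\tau^{-m},\qquad g(y)=a_gy+b_g,\qquad\text{with }a_g\in\mF_q^\times,\ b_g\in\mF_q.$$

Over $K(\tau)$, the field $L$ is a compositum of extensions $Y^p-Y=f$, with $f$ having a pole of order $m$ in $\tau$. Such an extension has logarithmic conductor at most $m$ (\cite{Ka} and \cite[Th.~1.3]{KS}). By the tame case of \eqref{func}, we get $s(\hat L/\hat K)\leq s$.

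Each $y_i$ has valuation $-s/q$, which has order $q$ modulo the value group of $K(\tau)$. For $i\geq2$, the residue of $y_i/y_1$ is $t_i^{1/q}$. It follows that the monomials $y_1^{\alpha_1}\cdots y_n^{\alpha_n}$ with $0\leq\alpha_i<q$ form an orthogonal basis of $L/K(\tau)$: the valuation of a linear combination is the least valuation of its terms. The trace to $K(\tau)$ of such a monomial is $\prod_i\sum_{b\in\mF_q}(y_i+b)^{\alpha_i}$. This equals $(-1)^n$ if all the $\alpha_i$ are $q-1$, and $0$ otherwise. Hence
\begin{equation}\label{trace}
\ord\Tr_{L/K}(z)\geq\ord z+ns(1-1/q)
\end{equation}
for all $z\in L$, and by continuity for all $z\in\hat L$.

\subsection{A unipotent example}

Let $\CU$ be the subgroup of the vector group over $S$ with coordinates $X_0$, $X_1$, $(Z_g)_{g\in G}$ defined by
$$y^{-1}X_1^Q-X_0^Q=\sum_gZ_g.$$
It is smooth, being isomorphic to $\mathbb G_a^{|G|+1}$. On the generic fibre put $Y_i=yX_i$ and $U_g=\tau^my^{Q+1}Z_g$. The equation becomes $\tau^m(Y_1^Q-yY_0^Q)=\sum_gU_g$. Both sides are invariant under the semilinear action
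$$g(Y_0)=Y_0,\qquad g(Y_1)=a_g^{1/Q}Y_1+b_g^{1/Q}Y_0,\qquad g(U_{g'})=U_{gg'}.$$
This action preserves the $S$-span of the $X_i$ and $Z_g$. So $G$ acts semilinearly on the group $\CU$.

We keep the same names for the coordinates on $\CU^{(Q)}$. There they satisfy $Y_i=y^QX_i$, $U_g=(\tau^my^{Q+1})^QZ_g$ and $g(Y_1)=a_gY_1+b_gY_0$. The equation reads
\begin{equation}\label{eqU}
\big(\tau^m(Y_1-yY_0)\big)^Q=\sum_gU_g.
\end{equation}
Consider the cotangent vector
$$\lambda=y^{-1}dX_1-dX_0=y^{-Q-1}(dY_1-y\,dY_0)\in\omega_{\CU^{(Q)}}.$$

\begin{lemma}\label{obst}
Let $\xi$ be the tangent vector of a $G$-invariant point of $\CU^{(Q)}(\hat S[[T]])$ vanishing at $T=0$. Then $\ord\lambda(\xi)\geq(ns/Q)(1-1/q)$.
\end{lemma}

\begin{proof}
Let $z$ be the coefficient of $T^Q$ in the coordinate $U_1$ of the point. Integrality gives $\ord z\geq Q\ord(\tau^my^{Q+1})$. By invariance, the corresponding coefficient of $U_g$ is $g(z)$. Comparing coefficients of $T^Q$ in \eqref{eqU} gives $(\tau^my^{Q+1}\lambda(\xi))^Q=\Tr z$. Now apply \eqref{trace}.
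\end{proof}

Let $x_0$ be the point of $\CU^{(Q)}$ with $Y_0=1$, $Y_1=y$ and all $U_g=0$. It is $G$-invariant. Its coordinates $X_0=y^{-Q}$ and $X_1=y^{1-Q}$ lie in the maximal ideal of $S$. Since $dy=(m/e)\tau^{-m}\dlog t$, we have
\begin{equation}\label{pole}
\psi(x_0)(\lambda)=y^{-Q-1}dy=c_0\dlog t,\qquad\text{with }\ord c_0=-s+(Q+1)s/q.
\end{equation}

\subsection{Passage to an abelian scheme}

For a group scheme over $S$, a hat denotes the formal completion along the zero section.

\begin{lemma}\label{retr}
Let $H$ be the kernel of an iterated relative Frobenius of $\CU$. There exist an abelian scheme $\CA$ over $S$ with a semilinear action of $G$, an equivariant closed immersion of group schemes $H\to\CA$, and an equivariant morphism of formal $S$-schemes $\chi:\hat\CA\to\hat\CU$ which is the identity on $H$.
\end{lemma}

The morphism $\chi$ preserves the zero section, but it need not be a homomorphism.

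\begin{proof}
By a theorem of Raynaud \cite[3.1.1]{BBM}, a finite locally free commutative group scheme over a local ring embeds in a projective abelian scheme. Embed the Cartier dual $H^D$ in such a scheme $\mathcal C$. Then $H^D$ embeds equivariantly in $\mathcal J=\prod_{g\in G}g^*\mathcal C$. Dualising the isogeny $\mathcal J\to\mathcal J/H^D$, we obtain an equivariant exact sequence
$$0\to H\to\CA\xrightarrow{\ f\ }\CI\to0.$$
Here $\CA$ and $\CI=\prod_g\CI_g$ are abelian schemes, and $G$ permutes the factors $\CI_g$ simply transitively.

Push this sequence out along $H\to\CU$. We get an equivariant extension $0\to\CU\to\mathcal E\to\CI\to0$ and an equivariant homomorphism $j:\CA\to\mathcal E$ over $\CI$. The morphism $\mathcal E\to\CI$ is smooth. So it has a section over $\hat\CI_1$ which preserves the origin. The conjugates of this section under $G$ are sections over the $\hat\CI_g$, and their sum is an equivariant section $\Sigma$ over $\hat\CI$. Put $\chi=j-\Sigma\circ f$. It takes values in $\hat\CU$, and it is the identity on $H=\ker f$.
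\end{proof}

Choose $b\in S$ with $\Tr b=t^c$ for some integer $c\geq0$, and put $N=2c+p$. The coordinates of $x_0$ lie in the maximal ideal. So we can choose $H$ large enough that $x_0\bmod t^N$ belongs to $H^{(Q)}(S/t^N)$. Let $\CA$ and $\chi$ be given by Lemma \ref{retr}.

The generic fibre of $\CA$ descends to an abelian variety $A$ over $K$. It has good reduction over $L$, so its slope is at most $s(\hat L/\hat K)\leq s$. This proves (a).

\begin{lemma}\label{approx}
There is a point $x\in A^{(Q)}(K)\subseteq\CA^{(Q)}(S)$ whose reduction modulo $t^p$ is the point $x_0\bmod t^p$ of $H^{(Q)}$.
\end{lemma}

\begin{proof}
Put $\mathfrak a=\Lie\CA^{(Q)}$. For $i\leq k\leq2i$, the kernel of $\CA^{(Q)}(S/t^k)\to\CA^{(Q)}(S/t^i)$ is equivariantly isomorphic to $t^i\mathfrak a/t^k\mathfrak a$.

Lift $x_0\bmod t^N$ to a point $x_N\in\CA^{(Q)}(\hat S)$. It is invariant modulo $t^N$. Suppose that $k\geq N$ and that $x_k$ is invariant modulo $t^k$. The differences $gx_k-x_k$ define a cocycle $\zeta_g$ with values in $t^k\mathfrak a/t^{k+c+1}\mathfrak a$. The element
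$$\mu=t^{-c}\sum_gg(b)\zeta_g\in t^{k-c}\mathfrak a/t^{k+1}\mathfrak a$$
satisfies $g\mu=\mu-\zeta_g$. As $k>2c$, we may view $\mu$ as a point modulo $t^{k+1}$. Adding a lift of it to $x_k$ gives a point $x_{k+1}$ which is invariant modulo $t^{k+1}$ and congruent to $x_k$ modulo $t^{k-c}$.

The $x_k$ converge to a point of $\CA^{(Q)}(\hat S)^G=A^{(Q)}(\hat K)$ which is congruent to $x_N$ modulo $t^p$. The N\'eron model of $A^{(Q)}$ is smooth over the henselian ring $\CO_K$. So this point is congruent modulo $t^p$ to a point of $A^{(Q)}(K)$ on the N\'eron model, and hence also on $\CA^{(Q)}$.
\end{proof}

\subsection{End of the proof}

Let $\lambda'\in\omega_{\CA^{(Q)}}$ be the image of $\lambda$ under the cotangent map of $\chi^{(Q)}$ at the origin. The vectors $\lambda$ and $\lambda'$ have the same restriction to $H^{(Q)}$. We apply the functoriality of $\psi$ over the ring $S/t^p$, whose module of differentials is $\Omega_S/t^p\Omega_S$. Together with Lemma \ref{approx}, it gives
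$$\psi(x)(\lambda')-\psi(x_0)(\lambda)\in t^p\Omega_S.$$
By Lemma \ref{taylor}, the coefficient of $\dlog t$ in an element of $t^p\Omega_S$ has valuation $\geq p-s$. Take $q$ so large that $(Q+1)s/q<p$. Then \eqref{pole} gives
$$\ord\lambda'(\psi_1(x))=-s+(Q+1)s/q.$$

Suppose that $t^a\psi_1(x)$ lies in the Lie algebra of the N\'eron model of $A^{(Q)}$, for some integer $a$. By Lemma \ref{curves}, it is tangent to an invariant point of $\CA^{(Q)}(\hat S[[T]])$. Apply $\chi^{(Q)}$ to this point, and then Lemma \ref{obst}. We find
$$a-s+\frac{(Q+1)s}q\geq\frac{ns}Q\Big(1-\frac1q\Big).$$
If $q$ was chosen large enough in terms of $n$, $Q$ and $s$, this forces $a\geq\lceil(1+n/Q)s\rceil$.

Finally, let $\iota:A\to A^{(Q)}$ be the relative Frobenius and let $P=\iota^{-1}(x)$. Then $\omega_\Gamma=\omega_A$, so $(\omega_r)_v=\omega_{\CN_{r,v}}$. The projection $A^{(Q)}\to A$ followed by $\iota$ is the absolute $F^r$. Hence $x$ is the rational point of $P^{(Q)}\subset A^{(Q)}$, and $\Phi_r(P)=\psi(x)$. We have shown that its pole order is at least $\lceil(1+n/Q)s\rceil$. Theorem \ref{main} and (a) give the opposite inequality.\qed

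\section{Proof of Complement \ref{conv}}

We work at one point $v$, with the notation of Subsection \ref{ssFro} and $Q=p$. The extension $L/K$ is tame, so $L=K(u)$ with $u^e=t$ and $p\nmid e$. Since $\dlog t=e\dlog u$, passing to $L$ multiplies residues by $e$.

The conditions are necessary. Subsection \ref{ssEnd} used only that $P$ dies in $H^1(\breve K_v,A)$, and it gives the bound on the poles. In \eqref{unif}, the map $\psi$ has no pole on the first summand, and it takes values in $\Lie\CT^{(p)}\otimes\Omega_L$ on the second. So the residues are toric.

We turn to the converse. The image of $P$ in $H^1(K,A)$ is killed by $p$. As $p\nmid e$, it suffices to show that it vanishes over $L$. Let $H$ be the kernel of the relative Frobenius of $\CA$, and replace $P$ by the induced torsor under $H_L$. Identify $P^{(p)}$ with $H_L^{(p)}$ by means of its rational point $x$.

A derivation $\theta$ of $L$ acts canonically on the functions on any Frobenius pull-back. We thus get two derivations $\nabla^P_\theta$ and $\nabla^H_\theta$ of $\CO(H_L^{(p)})$. These canonical actions are compatible with the action of $H^{(p)}$ on $P^{(p)}$. Moreover $\theta$ displaces $x$ by the vector $\langle\psi(x),\theta\rangle\in\Lie H_L^{(p)}$. Viewing this vector as an invariant derivation, we obtain
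\begin{equation}\label{nabla}
\nabla^P_\theta=\nabla^H_\theta-\langle\psi(x),\theta\rangle.
\end{equation}

Take $\theta=u\,\partial/\partial u$, for the $p$-basis $u,t_2,\dots,t_n$. Then $\theta^p=\theta$, so $(\nabla_\theta^P)^p=\nabla^P_\theta$. The pole of $\psi(x)$ is at most logarithmic, so both terms on the right of \eqref{nabla} preserve $\CO(H^{(p)})$. The first of them vanishes modulo $u$. Hence the residue $\xi$ of $\psi(x)$ satisfies $\xi^{[p]}=\xi$. By hypothesis $\xi$ is tangent to the split torus, so its coordinates there lie in $\mF_p$.

Lift these coordinates to integers $m_k$. Subtract from $P$ the fibre of the relative Frobenius over the point $\pi((u^{m_k})_k)\in A^{(p)}(L)$. This does not change the image of $P$ in $H^1(L,A)$, and it removes the residue. So we may assume that $\psi(x)$ has no pole. This holds from the start if $v\notin E$.

By \eqref{nabla}, the algebra $\CO(H^{(p)})$ is now stable under $\nabla^P_\theta$ for every derivation $\theta$ of $\CO_L$. The ring $\CO_L$ has a finite $p$-basis, so Cartier descent applies to this algebra together with its coaction. It yields an $H$-torsor over $\CO_L$ with generic fibre $P$. The induced torsor under $\CA$ is trivial, because $\CA$ is smooth and $\CO_L$ is strictly henselian. Hence $P$ dies in $H^1(L,A)$.\qed

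\end{document}
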